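# Quantitative Reachability in Stochastic Timed Games, Simplified

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic timed games (STGs) are played on a timed automaton by two opponents and a random player. Akshay, Bouyer, Krishna, Manasa and Trivedi proved three results on quantitative reachability. It is undecidable for 1½ players and four clocks. It is undecidable under a time bound for 2½ players and five clocks. It is decidable for initialized one-clock games. We give simpler proofs of all three. A single reduction, built from one four-location module, replaces both undecidability proofs. It uses 1½ players, three clocks and bounded time, so it also proves their conjecture on time-bounded 1½-player games. Decidability follows by observing the game at integer clock values, and needs no non-Zeno assumption.

## 1 Introduction

A real-time controller may face both a hostile environment and random delays. Stochastic timed games, due to Bouyer and Forejt [6], model this by dividing the locations of a timed automaton [2] among Player ◇, Player □ and Nature. The quantitative reachability problem asks whether ◇ can make the probability of reaching a target meet a given threshold.

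**Related Work.** The problem is undecidable for 2½ players [6] and decidable for a class of one-clock games in which only Nature moves [5]. The theorem reproved here is due to Akshay et al. [1]. Sproston [13] adapted their first reduction to three clocks in a different model, with clock-dependent edge probabilities.

We reuse several ideas.

- Reducing from non-halting, with Nature auditing a random step and charging a quadratic penalty, comes from [1].
- Shrinking delays, and zero tests that multiply a value back up to 1, also appear in [1]. The version with one number built from the primes 2, 3 and 5 is used by Guilmant et al. [10] for weighted timed games.
- Cutting a one-clock process into finite continuous-time Markov chains is done in [8, 9].
- Comparing the resulting probabilities by the Lindemann–Weierstrass theorem goes back to Aziz et al. [3].

**Contributions.** The main new ingredient is a test for a prescribed ratio between two consecutive delays. The audit in [1] runs a random experiment, restores the clocks and runs it again, using fifteen non-terminal locations. Ours uses two locations and restores nothing. The same test serves increments, decrements and zero tests. It also works at every scale, so the separate time-bounded reduction of [1] and all its widgets disappear.

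For decidability, one matrix exponential per unit interval replaces the node elimination and path integrals of [1].

| Result | In [1] | Here |
|---|---|---|
| Undecidable | 1½ players, 4 clocks | 1½ players, 3 clocks |
| Undecidable, time-bounded | 2½ players, 5 clocks | the same game as above |
| Decidable, one clock, exponential delays | initialized and non-Zeno | initialized |

The decidability proof in [1] ends with standard algorithms for finite models, which settle the thresholds $<,\le,\ge,>$. Section 4 covers these. The threshold $=$ needs a further argument, which [1] does not spell out. We give it in the Appendix.

## 2 Stochastic Timed Games

We use the model of [1, 6]. A timed automaton has finitely many locations, clocks and edges. Locations carry invariants, and each edge carries a guard and a set of clocks to reset. Guards and invariants are conjunctions of comparisons between a clock and a non-negative integer.

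A *state* is a location with a clock valuation satisfying its invariant. A transition lets time pass within the invariant and then takes an enabled edge. We write $I(s)$ for the set of delays after which some edge can be taken from $s$. Automata are non-blocking, that is, $I(s)\neq\emptyset$ for all $s$.

**Definition.** An *STG* is a timed automaton in which each location belongs to ◇, to □ or to Nature. Nature's locations are called *stochastic*, and their outgoing edges have positive integer weights. Each stochastic state $s$ has a probability measure $\mu(s)$ on $I(s)$, equivalent to Lebesgue measure on $I(s)$ when that set has positive measure.

From a stochastic state, Nature draws a delay from $\mu(s)$ and then draws an enabled edge with probability proportional to its weight. A general STG has 2½ players. One without □ locations has 1½.

**Strategies.** A strategy measurably assigns a legal delay and edge to each finite run ending in a location of its player. Strategies in STGs are deterministic. Two strategies and an initial state determine a probability measure $\mathcal P$ on runs.

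**Reachability Problem.** The input is an STG, a rational initial state, a set $T$ of locations, a rational $p\in(0,1)$ and a relation $\bowtie\in\{<,\le,=,\ge,>\}$. The question is whether some strategy of ◇ ensures $\mathcal P(\text{reach }T)\bowtie p$ against all strategies of □. In the *time-bounded* version, only visits to $T$ within a given time $\Delta$ count.

**Theorem 1.** *Quantitative reachability is*

1. *undecidable for 1½-player STGs with three or more clocks;*
2. *undecidable in the time-bounded version for 1½-player, and hence 2½-player, STGs with three or more clocks;*
3. *decidable for initialized one-clock STGs with 1½ or 2½ players.*

As in [1], the class in item 3 has exponential delays. It is defined in Section 4.

## 3 Undecidability Results for Quantitative Reachability

A two-counter machine has two counters, initially zero, which we name $c_2$ and $c_3$. Each instruction $q$ has one of three forms, with $j\in\{2,3\}$:

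- increment $c_j$ and go to $q'$;
- if $c_j=0$ go to $q'$, and otherwise decrement $c_j$ and go to $q''$;
- halt.

It is undecidable whether such a machine halts [12].

**Theorem 2.** *From a two-counter machine $\mathcal M$ one can compute a 1½-player STG with three clocks and uniform delay distributions, with the following properties.*

- *If $\mathcal M$ halts, every strategy reaches the target with probability less than $2/3$.*
- *Otherwise, some strategy reaches the target with probability exactly $2/3$, and its successful runs arrive within 24 time units.*

This gives items 1 and 2 of Theorem 1, for both thresholds $\ge 2/3$ and $=2/3$. Unused clocks can be added freely. An initial biased coin, leading either to the game or to a sink, replaces $2/3$ by any rational in $(0,1)$.

### 3.1 The multiplication module

The game is specified by a finite set of *control locations*, which belong to ◇, and a finite set of *rules*. A rule is a triple $(q,m/n,S)$, where $q$ is a control location, $m,n\in\{1,\dots,5\}$, and $S$ is a set of at most two control locations. It means "multiply the current value by $m/n$, and be ready to continue from every member of $S$".

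The clocks are $x,y,z$. A control location is entered with $(x,y,z)=(a,0,0)$, where $a\in(0,1]$ is the *current value*. The game also contains a mirror copy of everything below, with $x$ and $y$ exchanged. There are two further ◇ locations, $\top$ and $\bot$, and $T=\{\top\}$. All weights are 1.

Define the guards
$$\alpha_k:\ x>2k\ \wedge\ y<2k,\qquad\qquad \beta_k:\ y>2k\ \wedge\ z<2k .$$
The module of a rule $(q,m/n,S)$ consists of $q$ and three new stochastic locations: a *coin* and two *lotteries* $L_1,L_2$.

- An edge leads from $q$ to the coin and resets $z$. Its guard is $0<y<1$ if $S\ne\emptyset$, and $y=1$ if $S=\emptyset$.
- The coin has invariant $z=0$ and unguarded edges to $L_1$ and $L_2$. For each $q'\in S$ it also has an unguarded edge to the mirror copy of $q'$, which resets $x$.
- $L_1$ has edges to $\top$ with guards $\alpha_1,\dots,\alpha_{2m}$, and edges to $\bot$ with guards $\beta_1,\dots,\beta_n$.
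- $L_2$ has edges to $\top$ with guards $\beta_1,\dots,\beta_{2n}$, and edges to $\bot$ with guards $\alpha_1,\dots,\alpha_m$.

Every location other than a coin also has invariant $z\le20$ and an edge to $\bot$ with guard $z=20$ that resets $z$. Thus every $I(s)$ is non-empty and bounded. Taking this edge from a control location is called *resigning*.

If ◇ waits $b$ in $q$ and selects the rule, the coin is entered with clocks $(a+b,b,0)$. If the coin chooses a member of $S$, the clocks become $(0,b,0)$, so play continues in the mirror copy with value $b$.

Call a strategy *faithful* if, on all runs consistent with it, it never resigns and always waits $b=(m/n)a$ for the rule it selects.

**Lemma 3.** *Every strategy reaches $\top$ with probability at most $2/3$. Equality holds if and only if the strategy is faithful.*

*Proof.* From $(a+b,b,0)$, the guard $\alpha_k$ holds for delays in $(2k-a-b,\,2k-b)$, and $\beta_k$ holds for delays in $(2k-b,\,2k)$. These intervals have lengths $a$ and $b$. Since $a+b\le2$ and $1\le k\le10$, they are pairwise disjoint and lie in $(0,20)$.

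Put $A=ma$ and $B=nb$. The delay in a lottery is uniform on the union of its intervals, and the two lotteries are equally likely. So, given that the coin chooses a lottery, $\top$ is reached with probability
$$\frac12\cdot\frac{2A}{2A+B}+\frac12\cdot\frac{2B}{A+2B}
=\frac23-\frac{(A-B)^2}{3(2A+B)(A+2B)}. \tag{1}$$
This is at most $2/3$, with equality exactly when $b=(m/n)a$.

Fix a strategy. Coins take no time, so only countably many consistent runs $h$ end in a control location, and each has positive probability. After $h$, either ◇ resigns or a lottery follows with probability at least $1/2$. Hence there is almost surely a last visit to a control location, and each $h$ is that last visit with some probability $w_h>0$.

The probability of reaching $\top$ is therefore $\sum_h w_hf_h$, where $\sum_h w_h=1$. Here $f_h=0$ if ◇ resigns at $h$, and otherwise $f_h$ is given by (1). Both claims follow. ∎

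### 3.2 Simulating the machine in bounded time

The control locations are the instructions of $\mathcal M$ and a *verifier* $V_P$ for each $P\subseteq\Pi=\{2,3,5\}$. Play starts at the first instruction with value 1.

| Control location | Rules |
|---|---|
| $q$: increment $c_j$ | $(q,\ 1/j,\ \{q'\})$ |
| $q$: test $c_j$ | $(q,\ 1/5,\ \{q',V_{\Pi\setminus\{j\}}\})$ and $(q,\ j/5,\ \{q'',V_\Pi\})$ |
| halt | none |
| $V_P$ | $(V_P,\ r/1,\ \{V_P\})$ and $(V_P,\ r/1,\ \emptyset)$, for each $r\in P$ |

**Lemma 4.** *A faithful strategy exists if and only if $\mathcal M$ does not halt.*

*Proof.* We first show that ◇ can play faithfully from $V_P$ with value $b<1$ if and only if $1/b$ is a product of primes from $P$. Given such a product, she multiplies by its factors in turn, using a rule with $S=\emptyset$ for the last one. Conversely, each faithful step at least doubles the value, which cannot exceed 1. So if the coin keeps returning to $V_P$, she must eventually use a rule with $S=\emptyset$. Its guard requires the value to become exactly 1.

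Now suppose an instruction is entered with value
$$a=2^{-c_2}\,3^{-c_3}\,5^{-k},$$
where $c_2,c_3$ are the counter values and $k$ is the number of tests executed so far. This holds initially.

- At an increment, the only faithful move produces the encoding of the next configuration.
- At a test, the first rule gives $1/b=2^{c_2}3^{c_3}5^{k+1}$. Faithful play from $V_{\Pi\setminus\{j\}}$ is then possible exactly when $c_j=0$.
- The second rule gives $1/b=2^{c_2}3^{c_3}5^{k+1}/j$. Faithful play from $V_\Pi$ is then possible exactly when $c_j\ge1$.

At a test, the correct rule also produces the encoding of the next configuration. So a faithful strategy must follow the computation of $\mathcal M$, and it can do so as long as that computation continues. At a halt instruction the only move is to resign. ∎

*Proof of Theorem 2.* Lemmas 3 and 4 give the probabilities. Under a faithful strategy, a run reaching $\top$ uses machine rules, then possibly verifier rules, and then one lottery. Machine rules have ratio at most $3/5$, so their delays sum to at most $\sum_{i\ge1}(3/5)^i=3/2$. Verifier delays at least double at each step and never exceed 1, so they sum to at most 2. The lottery takes at most 20. The total is below 24. ∎

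## 4 Decidability Results for Quantitative Reachability

Let $\mathcal G$ be a 2½-player STG with one clock $x$. We assume the following, denoted $(\star)$.

- Every stochastic state $s$ has $I(s)=\mathbb R_{\ge0}$, and $\mu(s)$ is exponential with a positive rational rate $\lambda_\ell$ depending only on the location $\ell$.
- $\mathcal G$ is *initialized*: every edge from a player's location to a stochastic location resets $x$.

These are the hypotheses of [1], stated there on the region refinement of $\mathcal G$, with structural non-Zenoness omitted. We use two classical results.

**Positional optimality** [11]. Consider a finite turn-based stochastic game with real transition probabilities, in which one player maximizes and the other minimizes the probability of reaching an absorbing vertex. Both players have deterministic positional strategies that guarantee the value against all randomized, history-dependent strategies. (This is the average-payoff theorem of [11], with reward 1 at that vertex and 0 elsewhere.)

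**Lindemann–Weierstrass** [4, Theorem 1.4]. If $\gamma_1,\dots,\gamma_n$ are distinct algebraic numbers, then $e^{\gamma_1},\dots,e^{\gamma_n}$ are linearly independent over the algebraic numbers.

**The finite game $\mathcal H$.** Rescale time so that the initial clock value is an integer. Let the integer $M\ge1$ bound this value and all constants in guards and invariants. The *regions* are the points $0,\dots,M$, the open unit intervals between them, and $(M,\infty)$. The vertices of $\mathcal H$ are the following sets of states, when non-empty:

- an absorbing vertex $\top$, containing all states with location in $T$;
- $(\ell,R)$, for a player's location $\ell\notin T$ and clock value in the region $R$;
- $(\ell,c)$, for a stochastic location $\ell\notin T$ and clock value $c\in\{0,\dots,M-1\}$;
- $(\ell,M)$, for a stochastic location $\ell\notin T$ and clock value at least $M$.

Each vertex other than $\top$ belongs to the owner of its location.

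The successors of a player's vertex are the vertices reachable from it in one transition. By initialization, every such transition ends in a vertex. All states of $(\ell,R)$ have the same successor vertices. For each successor we fix a *canonical move* by choosing an edge and a region in which to take it. The move waits 0 if that region is $R$, and otherwise waits until a fixed point of that region.

A step from $(\ell,M)$ is one transition of $\mathcal G$, and has rational probabilities.

A step from $(\ell,c)$ with $c<M$ lasts until the clock reaches $c+1$, the clock is reset, or a target or player's location is entered. While $c<x<c+1$, each edge $e$ of a stochastic location $\ell'$ fires at the constant rational rate $\lambda_{\ell'}p_e$. Here $p_e$ is its share of the weight enabled on that interval. Transitions at integer clock values have probability zero.

This step is therefore a finite continuous-time Markov chain, run for one time unit. Its states are the non-target stochastic locations, together with an absorbing state for each vertex at which the step can end early. Its generator $Q_c$ is rational, and
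$$\text{the law of the next vertex is row }\ell\text{ of }\exp(Q_c),$$
where a non-absorbing state $\ell'$ is read as the vertex $(\ell',c+1)$.

Exponential delays are memoryless, so Nature's steps have these laws conditionally on the whole past. Thus, almost surely, a run of $\mathcal G$ traces a path of $\mathcal H$, and it reaches $T$ exactly when the path reaches $\top$.

**Lemma 5.** *Let $\bowtie$ be an inequality. Let $\mathrm{val}$ be the value of $\mathcal H$ at the initial vertex, with ◇ maximizing for $\ge,>$ and minimizing for $\le,<$. Then ◇ can ensure $\mathcal P(\text{reach }T)\bowtie p$ in $\mathcal G$ if and only if $\mathrm{val}\bowtie p$.*

*Proof.* Let either player follow an optimal positional strategy of $\mathcal H$ using canonical moves, and let the opponent use any strategy of $\mathcal G$. The traced path is distributed as a play of $\mathcal H$ against a randomized opponent, who draws each successor from its conditional law given the vertices so far. Hence each player guarantees $\mathrm{val}$ in $\mathcal G$. ∎

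**Lemma 6.** *Arithmetic and comparisons are effective in the field $K\subseteq\mathbb R$ generated by the transition probabilities of $\mathcal H$.*

*Proof.* By the Jordan form, each entry of $\exp(Q_c)$ is a finite sum $\sum_i b_ie^{\gamma_i}$ with computable algebraic $b_i,\gamma_i$. Such sums form a ring, so each element of $K$ is a quotient of two real sums of this form. Collect equal exponents. By Lindemann–Weierstrass, a sum is then zero exactly when all its coefficients vanish. The sign of a non-zero real sum is found by numerical approximation. ∎

**Theorem 7.** *Quantitative reachability is decidable for one-clock STGs with 1½ or 2½ players that satisfy $(\star)$.*

*Proof.* Each pair of positional strategies turns $\mathcal H$ into a finite Markov chain. Assign probability 0 to the vertices that cannot reach $\top$. The remaining reachability probabilities are the unique solution of a linear system over $K$. There are finitely many pairs, so by Lemma 6 we can compute $\mathrm{val}$ and compare it with $p$. Lemma 5 then decides the four inequalities. Equality is decided in the Appendix. ∎

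This is item 3 of Theorem 1.

## 5 Discussion

The reduction is short because a uniform distribution divides by the length of $I(s)$. A single random delay can therefore measure a ratio, and identity (1) combines two such measurements into a quadratic penalty.

This relies on $I(s)$ being a union of intervals, as the model of [1] allows. We do not address the side remark in [1] that their first reduction can be adapted to exponential delays. Our construction uses the time bound 24, where theirs uses 5; the theorem does not fix this constant.

The third clock is what makes the coin instantaneous. The method gives no information about two clocks or about qualitative thresholds.

## Appendix: The Equality Threshold in Section 4

Optimal values do not tell us whether ◇ can enforce probability exactly $p$. Chen et al. [7] solved this problem for finite stopping games with randomized strategies. We borrow their idea of carrying a promised value through the play. Our games need not be stopping, and ◇ must take her randomness from Nature's delays.

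### A.1 An auxiliary game

Let $N$ be the set of Nature's vertices of $\mathcal H$. Add an absorbing vertex $\bot$ and put $U=N\cup\{\top,\bot\}$. For $u\in N$, let $\pi(u,\cdot)$ be the law of the first vertex outside $N$ reached from $u$, counted as $\bot$ if there is none. These probabilities are computable in $K$ by linear algebra.

The *outcome* of a path is its first vertex in $U$, or $\bot$ if there is none. Let $F(v)$ be the family of sets $S\subseteq U$ into which ◇ can force the outcome from $v$. It is computed by solving reachability and safety games on a finite graph.

The game $\mathcal H'$ is played in rounds and stops at $\top$ or $\bot$. From $u\in N$:

1. Nature draws $v$ from $\pi(u,\cdot)$.
2. Player ◇, who may now randomize, announces some $S\in F(v)$.
3. Player □ picks the next vertex in $S$.

Let $W(u)$ be the set of probabilities of reaching $\top$ that ◇ can enforce exactly from $u$, and put $W(S)=\bigcap_{u\in S}W(u)$. Randomized strategies can be mixed, so these sets are intervals, possibly empty. We have $W(\top)=\{1\}$ and $W(\bot)=\{0\}$.

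A *split* at $u\in N$ is a finitely supported random triple $(v,S,m')$ in which $v$ has law $\pi(u,\cdot)$ and $S\in F(v)$. We call $m'$ the *promise* and $\mathbb E[m']$ the *mean*. The split is *valid* if $m'\in W(S)$ throughout its support. Then
$$W(u)=\{\text{means of valid splits at }u\}. \tag{2}$$

Indeed, ◇ can play a valid split and then enforce the promise. Conversely, take an exact strategy and an announcement $S$ made with positive probability. All continuations by □ must give the same conditional probability, since otherwise □ could change the total. This *residual value* lies in $W(S)$. The residual values of the first round form the required split.

### A.2 Finite certificates

A *certificate* is a finite set $Y\subseteq U\times[0,1]$, with a split at $u$ of mean $m$ for each $(u,m)\in Y$ with $u\in N$. It must satisfy three conditions.

1. The only pairs allowed for $\top$ and $\bot$ are $(\top,1)$ and $(\bot,0)$.
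2. Every triple $(v,S,m')$ in the support of these splits has $S\times\{m'\}\subseteq Y$.
3. There is no *trap*. A trap is a non-empty set $X\subseteq Y\cap(N\times(0,1])$ such that $S\times\{m'\}$ meets $X$ for every triple in the split of every pair of $X$.

**Lemma 8.** *Let $v_0$ be the initial vertex. The following are equivalent.*

- (a) *◇ can ensure $\mathcal P(\text{reach }T)=p$ in $\mathcal G$.*
- (b) *$p\in W(S_0)$ for some $S_0\in F(v_0)$.*
- (c) *Some certificate with at most $6|U|^2$ pairs contains $S_0\times\{p\}$ for some $S_0\in F(v_0)$.*

Condition (c) is decidable. Enumerate the finitely many shapes of a certificate: the vertices of its pairs, which promises coincide, and the supports of its splits. For each shape, what remains is a system of polynomial equations and inequalities over $K$ in the promises and probabilities. Tarski's effective quantifier elimination for the reals [14] reduces its solvability to sign tests in $K$, which Lemma 6 decides. So Lemma 8 completes the proof of Theorem 7.

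*Proof of (a) ⇒ (b).* Fix the strategy of ◇ and restrict □ to canonical moves. At the start, and whenever play leaves $N$ at a vertex $v$, the possible continuations up to the next vertex of $U$ form a finitely branching tree. Its set $S$ of outcomes lies in $F(v)$. Regard $S$ as the announcement of ◇.

The set $S$ depends measurably on the run. A vertex other than $\bot$ belongs to it when some finite branch reaches that vertex. By König's lemma, an infinite branch exists exactly when there are arbitrarily long branches. Player □ can measurably realize any outcome in $S$, by following the first suitable finite branch in a fixed enumeration or the leftmost infinite branch. So every deterministic strategy of □ in $\mathcal H'$ can be played in $\mathcal G$.

In $\mathcal H'$, let ◇ draw $S$ from its conditional law given the history of $\mathcal H'$ so far. This law does not depend on the strategy of □, because his past choices are part of that history. The two games then have the same distribution of histories. Hence $p\in W(S_0)$ for the initial announcement $S_0$.

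*Proof of (c) ⇒ (a).* Player ◇ first forces an outcome in $S_0$, with promise $p$. Suppose play is at $u\in N$ with promise $m$, and next leaves $N$ at $v$. Given $v$ and the history up to $u$, Nature's first delay $D$ from $u$ has a continuous distribution function $\Phi_{u,v}$. So $\Phi_{u,v}(D)$ is uniform on $[0,1]$ and independent of $v$ and that history.

Player ◇ uses this number to draw $(S,m')$ from the split of $(u,m)$, conditioned on $v$. She then forces an outcome in $S$, with promise $m'$. When $v\in\{\top,\bot\}$, no move is needed and the draw is only bookkeeping. This defines a deterministic strategy of $\mathcal G$. Whatever □ does, the current pair stays in $Y$ and the promises form a bounded martingale.

Put $Y_+=Y\cap(N\times(0,1])$. Since no subset of $Y_+$ is a trap, we can list its pairs so that each has a triple leading only to earlier pairs or out of $Y_+$. So there is a fixed positive lower bound on the probability of leaving $Y_+$ within the next $|Y|$ rounds.

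Almost surely, then, play reaches $(\top,1)$ or promise 0. A promise of 0 stays 0 and excludes $\top$. The martingale therefore converges to the indicator of reaching $T$, whose expectation must be $p$.

*Proof of (b) ⇒ (c).* Let $C$ consist of $p$ and the endpoints of all non-empty $W(u)$. A *gap* is an open interval $(c,c')$ between consecutive points of $C$. Each $W(u)$ and each $W(S)$ either contains a given gap or misses it.

Choose $\varepsilon>0$ smaller than half the length of every gap. Let $\Gamma$ consist of $C$ and the points $c+\varepsilon$ and $c'-\varepsilon$ of each gap, so that $|\Gamma|\le6|U|$. Put
$$Y=\{(u,m): m\in W(u)\cap\Gamma\}.$$
This set contains $S_0\times\{p\}$. Call a valid split *good* if all its promises lie in $\Gamma$. For $u\in N$ we have two facts.

(A) *A valid split whose mean is an endpoint of $W(u)$ is good.* Each promise must be an endpoint of its $W(S)$. Otherwise, moving it would give a mean outside $W(u)$, contrary to (2).

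(B) *Every $m\in W(u)\cap\Gamma$ is the mean of a good split.* For endpoints, use (2) and (A). Any other $m$ is at least $\varepsilon$ from both endpoints. For each $v$ with $\pi(u,v)>0$, choose $S\in F(v)$ with $W(S)$ non-empty and $\sup W(S)$ largest. Promise the largest point of $W(S)\cap\Gamma$, which is within $\varepsilon$ of that supremum. By (2), this good split has mean at least $\sup W(u)-\varepsilon\ge m$. Symmetrically, some good split has mean at most $m$. Mix the two.

Give each $(u,m)\in Y$ with $u\in N$ a good split of mean $m$ whose support contains those of all the others. One exists by averaging, since there are finitely many possible triples. Conditions 1 and 2 hold.

Suppose $X$ is a trap. Let $m>0$ be its largest promise, and put $X_m=\{u:(u,m)\in X\}$. For $u\in X_m$, the promises in the chosen split are at most $m$ and average to $m$, so all equal $m$. By maximality of the support,
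$$\text{every triple of every good split of mean }m\text{ at }u\in X_m\text{ has }m'=m\text{ and }S\cap X_m\ne\emptyset. \tag{3}$$
Let ◇ enforce exactly $m$ from a vertex of $X_m$, and let □ stay in $X_m$ whenever he can. We derive a contradiction in each of two cases.

**Case 1: $m\in C$.** For each $u\in X_m$, the number $m$ is an endpoint of $W(u)$. Otherwise, mixing good splits of means $m\pm\varepsilon$ would contradict (3). By (A), (3) and induction on rounds, the residual value stays $m$ and play stays in $X_m$. So $\top$ is reached with probability 0, although $m>0$.

**Case 2: $m$ lies in a gap $(c,c')$.** Let $m^*$ be the other point of $\Gamma$ in this gap. Consider an *exit*: at some $u\in X_m$, Nature draws $v$ and ◇ announces a set $S$ disjoint from $X_m$. The split of $(u,m)$ contains a triple $(v,S',m)$, and $W(S')$ contains the whole gap, including $m^*$.

Suppose $m$ were a convex combination of $m^*$ and some $g\in W(S)\cap\Gamma$. We could then replace that triple by a mixture of $(v,S',m^*)$ and $(v,S,g)$, contradicting (3). Hence the non-empty interval $W(S)$ misses the gap and lies on the same side of $m$ as $m^*$.

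If $m^*<m$, every exit has residual value at most $c$. Reaching $\top$ requires an exit, so $m\le c$, a contradiction.

If $m^*>m$, every exit has residual value at least $c'$. It suffices to show that an exit occurs almost surely, since this gives the contradiction $m\ge c'$.

For $u\in X_m$ we have $0\notin W(u)$, as otherwise mixing good splits of means $0$ and $m^*$ would contradict (3). It follows that $\inf W(u)>0$. Indeed, if the infimum were 0, then $\mathcal H'$ would have value 0 at $u$ with ◇ minimizing, and an optimal strategy would put 0 in $W(u)$.

So there is $\delta>0$ such that all residual values inside $X_m$ are at least $\delta$. Let $E_n$ be the event that no exit occurs in the first $n$ rounds. Then
$$\delta\,\mathcal P(E_n)\le\mathcal P(E_n\text{ and }\top\text{ is reached})\longrightarrow0 ,$$
because a play with no exit never reaches $\top$. Thus an exit occurs almost surely.

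Neither case is possible, so there is no trap and $Y$ is a certificate. ∎
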